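\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A KAM THEOREM FOR WEAKLY COUPLED HAMILTON--JACOBI SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the KAM theorem to weakly coupled systems of Hamilton--Jacobi equations. If the average of the Hamiltonians has a Diophantine invariant torus and the switching is fast, or if the Hamiltonians are nearly integrable, we construct critical solutions of any prescribed finite smoothness. The Aubry set is then the whole torus and all critical subsolutions have the same smoothness. The dimension and the number of equations are arbitrary, and no bracket condition is imposed. In the nearly integrable case the result covers a set of momenta of almost full measure, which can be taken open under an explicit condition on the potentials. The solutions need not be of class $C^\infty$.
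\end{abstract}

\section{Introduction}

We consider on the torus $\T^N$ the weakly coupled systems
\[
H_i(x,P+Du_i)+\lambda\sum_{j=1}^m a_{ij}u_j=\alpha,\qquad i=1,\dots,m .
\]
The $H_i$ are Tonelli Hamiltonians, $P\in\R^N$ is a momentum, $\lambda>0$ is the switching rate, and $-A=(-a_{ij})$ generates an irreducible Markov chain. Viscosity solutions exist for exactly one value of $\alpha$, called critical, see \cite{CLLN,MT}.

A weak KAM theory for these systems was developed in \cite{DZ}, where the Aubry set was introduced, and was given a probabilistic interpretation in \cite{MSTY,DSZ}. For a single equation critical subsolutions are differentiable on the Aubry set, and can be chosen of class $C^{1,1}$ \cite{FS,B}. Regularity on the Aubry set for systems is singled out in \cite{SZ} as the main problem of the subject, see also \cite{DSZ}. It is proved in \cite{SZ} that superdifferentials are nonempty on this set, and that differentiability holds at its isolated points.

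In the scalar case the classical source of large Aubry sets carrying smooth solutions is the KAM theorem. It has been extended to discounted and contact equations \cite{CCL,TLZ} but, to our knowledge, not to systems. We provide this extension.

Our main result is Theorem \ref{kam}. Assume that the average of the $H_i$, with respect to the equilibrium distribution of the chain, has a KAM torus. The single $H_i$ may be far from integrable. Then for every $n$ and all large $\lambda$ there is a nearby momentum for which the Aubry set is $\T^N$, and the critical subsolution is unique up to constants and of class $C^n$. For nearly integrable Hamiltonians the same holds with any given $\lambda$, and the momenta so obtained have almost full measure (Theorem \ref{measure}). This answers the regularity problem positively in the KAM regime. We make no claim about arbitrary Tonelli systems.

Two features distinguish the result from the scalar one. First, unless all the characteristic fields are tangent to a common foliation, regularity persists for \emph{all} nearby momenta, so that the usual Cantor family is replaced by an open set (Theorem \ref{stable}). This already happens for two mechanical Hamiltonians, in any dimension (Corollary \ref{model}). Second, $C^n$ cannot be replaced by $C^\infty$ (Proposition \ref{example}).

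The difficulty lies in the linearized operator. The classical proof reduces it to constant coefficients. Here it contains $m$ vector fields, which in general do not commute and cannot be straightened together. For random compositions of maps, the known KAM results give a simultaneous linearization when the Lyapunov exponents vanish, or up to an error controlled by them \cite{DK,Ma}. The known smoothness results for randomly switched flows rely on transversality or bracket conditions \cite{BHLM,BT}. Our fields depend on the unknown, and the estimates must be uniform between these two situations.

We straighten only the \emph{total flux} of the invariant measure, and show that this is enough for a tame inverse (Theorem \ref{linear}). The point is that the switching dissipates in every direction of frequency space in which it can produce growth of Sobolev norms. Proposition \ref{key} quantifies this. Its proof uses a compensating operator, an idea taken from the theory of partially dissipative systems and hypocoercivity \cite{SK,V}. The nonlinear iteration is Moser's \cite{Mo}, with an approximate inverse in the sense of Zehnder \cite{Ze}, and is set in configuration space as in \cite{SaZe}.

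Section \ref{prel} fixes the setting. Section \ref{lin} is devoted to the linear theory and Section \ref{main} to the KAM theorem. Section \ref{appl} contains the applications and the example. The iteration lemma is proved in the appendix.

\section{Preliminaries}\label{prel}

\subsection{Notations and basic results}

We set $\T^N=\R^N/2\pi\Z^N$, with normalized measure, $e_k=e^{\mathrm ik\cdot y}$ and $\jb k=1+|k|$, so that $\jb{k+l}\le\jb k\jb l$. We write $a(D)$ for the Fourier multiplier $e_k\mapsto a(k)e_k$, and $\Lambda=\jb D$. The product and norm of $L^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|f\|_s=\|\Lambda^sf\|$ is the norm of $H^s$. A vector field $Y$ is identified with the operator $Yf=Y\cdot Df$. Its adjoint is $Y^*f=-\dv(fY)$, and $[Y,Z]=Y\cdot DZ-Z\cdot DY$.

By the triangle inequality, if $Te_k=\sum_lt_l(k)e_{k+l}$ and $|t_l(k)|\le c_l\,a(k)$, then
\begin{equation}\label{schur}
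\|Tf\|\le\Big(\sum_lc_l\Big)\|a(D)f\| .
\end{equation}
We freely use interpolation between Sobolev norms and the tame estimates for products and superpositions, see \cite[Ch.~13]{Ta}.

Given $\gamma>0$ and an integer $\tau\ge1$, we say that $\omega\in\R^N$ is Diophantine, and write $\omega\in\mathcal D(\gamma,\tau)$, if $|\omega\cdot k|\ge\gamma|k|^{-\tau}$ for all $k\in\Z^N\setminus\{0\}$. We fix
\[
M=\tau+1,\quad r=M+N+2,\quad \delta=\frac1{8M},\quad R=(8M+1)(r+1),\quad q=R+1 .
\]
If $\omega\in\mathcal D(\gamma,\tau)$ and $f$ has zero mean, then
\begin{equation}\label{dioph}
\|f\|_{s-\tau}\le\gamma^{-1}\|\omega\cdot Df\|_s .
\end{equation}

\subsection{Setting of the problem}

All the Hamiltonians are $C^\infty$ on $\T^N\times\R^N$ and superlinear in $p$, with $\partial_p^2H_i$ positive definite. The $m\times m$ matrix $A$, $m\ge2$, is irreducible and satisfies $a_{ij}\le0$ for $i\ne j$ and $A\one=0$, where $\one=(1,\dots,1)^T$. Let $o$ be the row vector with $oA=0$ and $o\one=1$. Its components are positive. Let $A^\#$ be the matrix determined by
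\[
AA^\#=A^\#A=I-\one o,\qquad A^\#\one=0,\qquad oA^\#=0 .
\]
We study the system
\begin{equation}\label{HJ}\tag{HJ}
H_i(x,P+Du_i)+\lambda(Au)_i=\alpha\quad\text{in }\T^N,\qquad i=1,\dots,m .
\end{equation}
We recall from \cite{DZ} that its viscosity subsolutions are the Lipschitz a.e.\ subsolutions. The critical value $\beta(P)$ is the least $\alpha$ for which they exist. A point belongs to the Aubry set if and only if no critical subsolution is strict near it. The function $\beta$ is convex, because the $H_i$ are. It is superlinear, as is seen by averaging the equations with weights $o_i$ and integrating.

\begin{definition}
Let $n\ge2$. The momentum $P$ is \emph{$n$--regular} if \eqref{HJ} has, for some $\alpha$, a solution $u\in C^n$, and there are positive $C^1$ functions $\varrho_i$ such that
\begin{equation}\label{inv}
\dv(\varrho_ib_i)=\lambda(\varrho A)_i,\qquad\text{where } b_i=\partial_pH_i(x,P+Du_i).
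\end{equation}
\end{definition}

Thus the row vector $\varrho$ is an invariant density for the randomly switched characteristics.

\begin{proposition}\label{rigid}
If $P$ is $n$--regular, then $\alpha=\beta(P)$, every critical subsolution has the form $u+c\one$ with $c\in\R$, and the Aubry set is $\T^N$.
\end{proposition}

\begin{proof}
Let $u+\varphi$ be a subsolution at a level $\alpha'\le\alpha$. By strict convexity,
\[
b_i\cdot D\varphi_i+\lambda(A\varphi)_i\le\alpha'-\alpha\le0\quad\text{a.e.},
\]
and the first inequality is strict where $D\varphi_i\neq0$. We multiply by $\varrho_i$, sum and integrate. The left--hand side gives $0$ by \eqref{inv}. Hence $\alpha'=\alpha$, $D\varphi=0$ and $A\varphi=0$. In particular no critical subsolution is strict near any point.
\end{proof}

The averaged Hamiltonian is $\bar H=\sum_io_iH_i$. A \emph{KAM torus} of $\bar H$ with frequency $\omega$ is a triple $(P^0,u^0,h^0)$, where $u^0\in C^\infty(\T^N)$ and $h^0$ is a smooth diffeomorphism of $\T^N$ with $h^0-\mathrm{id}$ periodic, such that $\bar H(x,P^0+Du^0)$ is constant and
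\[
\partial_p\bar H(h^0,P^0+Du^0\circ h^0)=Dh^0\,\omega .
\]
If $\bar H$ does not depend on $x$, we always take $u^0=0$, $h^0=\mathrm{id}$ and $\omega=D\bar H(P^0)$.

\section{The linearized system}\label{lin}

In this section $\omega\in\mathcal D(\gamma,\tau)$. Constants may always depend on $N,m,A,\gamma,\tau$.

\subsection{Vector fields with Diophantine sum}

Given vector fields $Y_1,\dots,Y_m$ with $\|Y_i\|_R\le K$, we define for $k\in\R^N$
\[
[k]=\max_{i,l}\,\jb l^r|\hat Y_i(l)\cdot k|,\qquad z(k)=\frac{[k]}{\jb k}.
\]
The first function is a seminorm with $[k]\le K|k|$. It vanishes exactly on the covectors which annihilate all the fields. In the Sobolev estimates the commutators will have size $z$. The following inequality controls a smaller power of $z$.

\begin{proposition}\label{key}
Let the $Y_i$ be smooth, and assume $d:=\|\sum_iY_i-\omega\|_R\le1$. Let $\psi_0,\dots,\psi_m$ be smooth functions with $\int\psi_0=0$, and set
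\[
E=\Big\|\sum_{i\ge1}Y_i\psi_i\Big\|+\sum_{i\ge1}\|\psi_i-\psi_0\|+d^{1/2}\|\psi_0\| .
\]
Then, for every $\eta>0$,
\begin{align}
\|\psi_0\|_{-M}&\le CE,\label{key1}\\
\|z(D)^{1-\delta}\psi_0\|&\le\eta\sum_{i\ge1}\|Y_i\psi_i\|+C_\eta E,\label{key2}
\end{align}
where $C$ depends on $K$, and $C_\eta$ on $K$ and $\eta$.
\end{proposition}

\begin{proof}
Set $f_i=Y_i\psi_i$, $\theta_i=\psi_i-\psi_0$ and $Y_0=\sum_{i\ge1}Y_i-\omega$. Sums in $i$ run from $1$ to $m$. We have $\omega\cdot D\psi_0=\sum f_i-\sum Y_i\theta_i-Y_0\psi_0$, so \eqref{key1} follows from \eqref{dioph} with $s=-1$.

\smallskip\noindent\textbf{Step 1: a multiplier.} We set
\[
\chi(k)=\frac1{(1+[k])\jb k},\qquad B=\sum_iY_i^*\chi(D)Y_i .
\]
Then $Be_k=\sum_{l,l'}B_{ll'}(k)e_{k+l-l'}$, where
\[
B_{ll'}(k)=\sum_i\overline{\hat Y_i(l')\cdot(k+l-l')}\;\chi(k+l)\;\hat Y_i(l)\cdot k .
\]
The diagonal part of $B$ is the multiplier $\bar B(k)=\sum_lB_{ll}(k)$. We claim that
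\begin{equation}\label{symbol}
z(k)^{1-\delta}\le C\big(\bar B(k)^{1/2}+\jb k^{-M}\big).
\end{equation}
Let $[k]_-=\max_{i,l}\jb l^{-1}|\hat Y_i(l)\cdot k|$. Since $\chi(k+l)\ge c\jb l^{-2}\chi(k)$, we have $\bar B\ge c\,\chi\,[k]_-^2$. Interpolating the weight $\jb l^r$ between $\jb l^{-1}$ and $\jb l^R$, with exponent $1/(8M+1)$ on the latter, we get $[k]_-\ge c\,z^{1+\delta}\jb k$. Hence
\[
\bar B^{1/2}\ge c\,z^{1+\delta}\big(z+\jb k^{-1}\big)^{-1/2}.
\]
If $z\le\jb k^{-2M}$, then \eqref{symbol} is obvious. Otherwise $z+\jb k^{-1}\le Cz^{1/(2M)}=Cz^{4\delta}$, and \eqref{symbol} follows.

\smallskip\noindent\textbf{Step 2: the compensating operator.} We define
\[
Ge_k=\sum_{l\ne l'}g_{ll'}(k)\,e_{k+l-l'},\qquad g_{ll'}=\frac{B_{ll'}}{\mathrm i\,\omega\cdot(l-l')} .
\]
The operator $G$ is symmetric and $[\omega\cdot D,G]=B-\bar B(D)$. For a vector field $V$ we consider the symmetric operator
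\[
G_V=GV+V^*G=[G,V]-(\dv V)\,G .
\]
It is linear in $V$, and $G_\omega=\bar B(D)-B$. Therefore
\begin{equation}\label{ident}
\bar B(D)=B+\sum_iG_{Y_i}-G_{Y_0}.
\end{equation}
We claim that
\begin{equation}\label{Gb}
\|Gf\|+\sum_i\|G_{Y_i}f\|\le C\|z(D)f\|,\qquad\|G_{Y_0}f\|\le Cd\,\|f\| .
\end{equation}
For $p\in\R^N$ we have
\begin{equation}\label{elem}
|\hat Y_i(l)\cdot(p-l)|\le C\jb l^{1-r}(1+[p]),\qquad|D\chi(p)|\le\frac{C\chi(p)}{1+[p]}\quad\text{a.e.}
\end{equation}
Put $t=\jb l\jb{l'}$. We use \eqref{elem} at $p=k+l$, for both $l$ and $l'$, together with $|\hat Y_i(l)|\le K\jb l^{-r}$, $|\hat Y_i(l)\cdot k|\le\jb l^{-r}[k]$ and $|\omega\cdot(l-l')|\ge\gamma t^{-\tau}$. Since $\tau+2-r=-N-1$, we obtain for real $k$
\[
|g_{ll'}(k)|\le Ct^{-N-2}z(k),\qquad|Dg_{ll'}(k)|\le Ct^{-N-1}\jb k^{-1}\quad\text{a.e.}
\]
The second bound gives $|g_{ll'}(k+k')-g_{ll'}(k)|\le Ct^{-N-1}\jb{k'}^2\jb k^{-1}$. Now $[G,V]e_k$ is the sum, over $k'$ and $l\neq l'$, of
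\[
\mathrm i\Big(\big(g_{ll'}(k+k')-g_{ll'}(k)\big)\,\hat V(k')\cdot k-g_{ll'}(k)\,\hat V(k')\cdot(l-l')\Big)e_{k+k'+l-l'} .
\]
The coefficient is at most $Ct^{-N-1}\jb{k'}^{2-r}z(k)$ if $V=Y_i$ with $i\ge1$, and at most $Ct^{-N-1}\jb{k'}^{2-r}d$ if $V=Y_0$. Thus \eqref{Gb} follows from \eqref{schur}.

\smallskip\noindent\textbf{Step 3: conclusion.} We test \eqref{ident} on $\psi_0$. By \eqref{elem} and \eqref{schur}, the operators $\chi(D)^{1/2}Y_i$ are bounded on $L^2$. Since $Y_i\psi_0=f_i-Y_i\theta_i$,
\[
(B\psi_0,\psi_0)\le C\sum\|f_i\|_{-1/2}^2+CE^2 .
\]
Next,
\[
(G_{Y_i}\psi_0,\psi_0)=2\,\mathrm{Re}\,(f_i,G\psi_0+G\theta_i)-2\,\mathrm{Re}\,(G_{Y_i}\psi_0,\theta_i)-(G_{Y_i}\theta_i,\theta_i).
\]
We sum in $i$, and use \eqref{Gb}, \eqref{symbol} and \eqref{key1}. This gives
\[
\|z(D)^{1-\delta}\psi_0\|^2\le C\Big(\sum\|f_i\|^2_{-1/2}+E\sum\|f_i\|+E\|z(D)\psi_0\|+E^2\Big).
\]
Finally $z\le Cz^{1-\delta}$, and $\|f_i\|_{-M-1}\le C\|\psi_i\|_{-M}\le CE$. By interpolation, $\|f_i\|_{-1/2}\le\eta\|f_i\|+C_\eta E$ for every $\eta>0$. Young's inequality now gives \eqref{key2}.
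\end{proof}

\subsection{Tame estimates}

We call $Y=(Y_1,\dots,Y_m)$ a \emph{normalized flux} if $\sum_iY_i=\omega$. We associate to it the row vector
\begin{equation}\label{mu}
\mu=o+\lambda^{-1}(\dv Y_1,\dots,\dv Y_m)A^\# .
\end{equation}
This is the unique solution of
\begin{equation}\label{closed}
\sum_i\mu_i=1,\qquad\dv Y_i=\lambda(\mu A)_i .
\end{equation}
For $\varphi:\T^N\to\R^m$ we set
\[
(\LL\varphi)_i=Y_i\varphi_i+\lambda\mu_i(A\varphi)_i .
\]
We denote by $H^s_0$ the space of $\R^m$--valued functions in $H^s$ with $\sum_i\int\varphi_i=0$.

\begin{theorem}\label{linear}
Given $K,\lambda_0>0$ and an integer $S\ge1$, there are $\eta_0,C>0$ with the following property. Let $\lambda\ge\lambda_0$, and let $Y\in H^{S+q}$ be a normalized flux with
\begin{equation}\label{small}
\|Y\|_R\le K,\qquad\sigma:=\|Y-\hat Y(0)\|_R\le\eta_0\lambda .
\end{equation}
\begin{itemize}
\item[(i)] We have $\mu_i\ge o_i/2$. For $f\in H_0^{S+q}$, each of the equations $\LL\varphi=f$ and $\LL^*\varphi=f$ has a unique solution in $H^S_0$, and
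\[
\|\varphi\|_s\le C\big(\|f\|_{s+q}+\|Y\|_{s+q}\|f\|_q\big),\qquad s=0,\dots,S .
\]
\item[(ii)] Assume in addition that the vectors $Y_i(y)$, as $i$ and $y$ vary, span $\R^N$. Then there are $d_0,C'>0$, depending also on $Y$ and $\lambda$, such that the following holds. Let $Z_i\in H^{S+q}$ be vector fields with $\|Z\|_q\le d_0$, and set $(\LL_Z\varphi)_i=(\LL\varphi)_i+Z_i\varphi_i$. There is $\vartheta$ with $\LL_Z^*\vartheta=0$, the equation $\LL_Z\varphi=f$ is solvable for every $f\in H^{S+q}$ orthogonal to $\vartheta$, and for $s=0,\dots,S$
\[
\|\vartheta-\one\|_s\le C'\|Z\|_{s+q},\qquad\|\varphi\|_s\le C'\big(\|f\|_{s+q}+\|Z\|_{s+q}\|f\|_q\big).
\]
\end{itemize}
\end{theorem}

It is essential that the loss $q$ does not depend on $S$, and that $C$ does not depend on $\lambda$.

\begin{proof}
By Fourier truncation and weak compactness, it is enough to prove existence and the estimates for smooth data. If $\eta_0$ is small, \eqref{mu} gives $\mu_i\ge o_i/2$.

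\smallskip\noindent\textbf{Step 1: structure of $\LL$.} With $Q_{ij}=-\lambda\mu_ia_{ij}\ge0$ for $i\ne j$, we have
\[
(\LL\varphi)_i=Y_i\varphi_i+\sum_{j\ne i}Q_{ij}(\varphi_i-\varphi_j),\qquad\dv Y_i=\sum_{j\ne i}(Q_{ij}-Q_{ji}).
\]
The adjoint has the same form, with $(Y_i,Q_{ij},\omega)$ replaced by $(-Y_i,Q_{ji},-\omega)$, and what follows applies equally to it. We write $\varphi=\varphi_0\one+\theta$, where $\varphi_0=\frac1m\sum\varphi_i$. Integration by parts and irreducibility give
\begin{equation}\label{energy}
(\LL\varphi,\varphi)=\frac12\sum_{i\neq j}\int Q_{ij}(\varphi_i-\varphi_j)^2\ge c\lambda\|\theta\|^2 .
\end{equation}
Moreover
\begin{equation}\label{sum}
\sum_i(\LL\varphi)_i=\sum_i\dv(\varphi_iY_i)=\omega\cdot D\varphi_0-\sum_iY_i^*\theta_i .
\end{equation}
These formulas show that the kernel of $\LL$ in $H^1$ is $\R\one$, which gives uniqueness.

\smallskip\noindent\textbf{Step 2: commutators.} Let $z'=\min\{z,\sigma\}\le\sigma^\delta z^{1-\delta}$. For $l\ne0$ and integer $s\ge1$ we have
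\[
|\hat Y_i(l)\cdot k|\le\jb l^{-r}\jb k\,z'(k),\qquad|\jb{k+l}^s-\jb k^s|\le C_s\big(|l|\jb k^{s-1}+|l|^s\big).
\]
We estimate separately the contributions of the last two terms. For scalar functions $f,g$ we obtain
\begin{equation}\label{comm}
\begin{aligned}
\|[\Lambda^s,Y_i]f\|&\le C\|z'(D)\Lambda^sf\|+C\|Y\|_{s+r}\|f\|_1,\\
\|[\Lambda^s,Q_{ij}]f\|&\le C\sigma\|f\|_s+C\|Y\|_{s+r}\|f\|,\\
|([\Lambda^s,Y_i^*]f,g)|&\le C\|f\|_s\|z'(D)g\|+C\|Y\|_{s+r}\|f\|_{M+1}\|g\|_{-M}.
\end{aligned}
\end{equation}
In the second line we used that the nonconstant part of $Q_{ij}$ is linear in $\dv Y$ and independent of $\lambda$. In the third, the coefficient of $\hat f(k-l)\overline{\hat g(k)}$ has modulus $|\hat Y_i(l)\cdot k|\,|\jb k^s-\jb{k-l}^s|$, which is at most
\[
C\jb l^{2-r}z'(k)\jb{k-l}^s+C|\hat Y_i(l)|\jb l^{s+M+1}\jb{k-l}^{M+1}\jb k^{-M}.
\]

\smallskip\noindent\textbf{Step 3: the basic inequality.} Let $S'=S+3M+2$, $s\in\{0,\dots,S'\}$ and $\kappa>0$. Let $\varphi\in H^0_0$ be smooth, and put $f=(\LL+\kappa)\varphi$. We write $\psi=\Lambda^s\varphi=\psi_0\one+\Theta$ as in Step 1, so that $\int\psi_0=0$, and set
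\begin{gather*}
X=\|z(D)^{1-\delta}\psi_0\|+\|\psi_0\|_{-M}+\|\Theta\|,\qquad\mathcal E=\kappa\|\psi\|^2+\lambda\|\Theta\|^2,\\
\mathcal R=\|f\|_s+s\|Y\|_{s+r}\|\varphi\|_{M+1},\qquad\mathcal W=|(\Lambda^sf,\psi)|+\mathcal RX+\mathcal R^2 .
\end{gather*}
We claim that, for $\eta_0$ small,
\begin{equation}\label{master}
\mathcal E\le C\mathcal W,\qquad X^2\le C\lambda\mathcal W .
\end{equation}
We have
\begin{equation}\label{eqpsi}
(\LL+\kappa)\psi=\Lambda^sf-[\Lambda^s,\LL]\varphi ,
\end{equation}
and $\|[\Lambda^s,\LL]\varphi\|\le C(\sigma^\delta X+\mathcal R)$ by \eqref{comm}. The normalization of the flux enters here: by \eqref{sum}, the sum of the components of $[\Lambda^s,\LL]\varphi$ does not involve $\varphi_0$. Hence
\[
|([\Lambda^s,\LL]\varphi,\psi_0\one)|=\Big|\sum_i([\Lambda^s,Y_i^*]\theta_i,\psi_0)\Big|\le C(\sigma^\delta\|\Theta\|+\mathcal R)X .
\]
Testing \eqref{eqpsi} on $\psi$ and using \eqref{energy}, we get $\mathcal E\le C(\sigma^\delta X\|\Theta\|+\mathcal W)$. Thus
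\begin{equation}\label{E}
\mathcal E\le C(\varsigma^2X^2+\mathcal W),\qquad\varsigma:=\sigma^\delta\lambda^{-1/2}\le\eta_0^\delta\lambda_0^{\delta-1/2}.
\end{equation}
If $\kappa\ge1$, then $X^2\le C\mathcal E$ and \eqref{master} follows. Let $\kappa\le1$. From \eqref{eqpsi} and \eqref{E},
\[
\sum_i\|Y_i\psi_i\|\le C(\lambda\|\Theta\|+\kappa\|\psi\|+X+\mathcal R)\le C\big(X+(\lambda\mathcal W)^{1/2}\big).
\]
We now add the components of \eqref{eqpsi}. Since $\sum(\LL\psi)_i=\sum Y_i\psi_i+\sum\Theta_i\dv Y_i$, and the commutator only involves $\theta$, we find
\begin{equation}\label{sumY}
\Big\|\sum_iY_i\psi_i\Big\|+\|\Theta\|\le C(\kappa\|\psi\|+\|\Theta\|+\mathcal R)\le C(\varsigma X+\mathcal W^{1/2}).
\end{equation}
Proposition \ref{key}, with $d=0$, yields
\[
X\le(C\eta+C_\eta\varsigma)X+C_\eta(\lambda\mathcal W)^{1/2}.
\]
We choose first $\eta$ and then $\eta_0$ small, and absorb the first term. Together with \eqref{E}, this proves \eqref{master}.

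\smallskip\noindent\textbf{Step 4: proof of (i).} Since $X\le C\|\psi\|$, \eqref{master} gives $\|\varphi\|_s\le C(1+\kappa^{-1})\mathcal R$. We use this for $s=0$ and $s=S'$, and interpolate. We get $\|\varphi\|_{S'}\le C(\kappa,Y)\|f\|_{S'}$, with a constant which is bounded when $\kappa$ stays away from $0$.

The operator $\LL$ is a bounded perturbation of a diagonal transport operator. It therefore generates a strongly continuous group on $H_0^{S'}$, and the smooth functions, being dense and invariant, form a core. So all our estimates extend to its domain, and $\LL+\kappa$ is invertible for large $\kappa$. By the last estimate and the continuity method, it is invertible for all $\kappa>0$.

Let now $\kappa\le\min\{1,\lambda^{-1}\}$ and $\mathcal R'=\mathcal R+\|f\|_{s+M}$. Then $\mathcal W\le C\mathcal R'(X+\mathcal R')$. By \eqref{master} we get $X\le C\lambda\mathcal R'$, and then $\mathcal E\le C\lambda\mathcal R'^2$. Hence $\|\Theta\|+\kappa\|\psi\|\le C\mathcal R'$. From \eqref{key1} and the first inequality in \eqref{sumY} we conclude that
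\[
\|\varphi\|_{s-M}\le C\big(\|f\|_{s+M}+s\|Y\|_{s+r}\|\varphi\|_{M+1}\big).
\]
The cases $s=0$ and $s=2M+2$ give, by interpolation, $\|\varphi\|_{M+1}\le C\|f\|_{3M+2}$. This proves the estimate in (i) uniformly in $\kappa$, and we let $\kappa\to0$.

\smallskip\noindent\textbf{Step 5: proof of (ii).} Now $[\cdot]$ is a norm, so $z\ge z_0>0$ on $\Z^N\setminus\{0\}$ and $\|\psi\|\le C'X$. Let $d=\|Z\|_q$, and let $\Pi$ be the orthogonal projection onto $H^0_0$. We repeat Step 3 with $\Pi\LL_Z$ or $\Pi\LL_Z^*$ in place of $\LL$ or $\LL^*$, adding $s\|Z\|_{s+r+1}\|\varphi\|_{M+1}$ to $\mathcal R$.

In \eqref{eqpsi}, $Y_i\psi_i$ becomes $(Y_i+Z_i)\psi_i$. The other new terms come from $\Pi$, from $\dv Z_i$ and from commutators, and have norm at most $C(d\|\psi\|+\mathcal R)$. Moreover $|(Z_i\psi_i,\psi_i)|\le Cd\|\psi\|^2$. We apply Proposition \ref{key} to the fields $Y_i+Z_i$. For small $d$ they are bounded by $K+1$, and their function $z$ is at least half of the original one; we allow for this in the choice of $\eta_0$. We obtain \eqref{master} with $\mathcal W+\mathcal R\|\psi\|+d\|\psi\|^2$ in place of $\mathcal W$.

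If $d_0$ is small, this gives $\|\varphi\|_s\le C'\mathcal R$ for all $\kappa>0$. As in Step 4, we deduce that $\Pi\LL_Z\varphi=f$ and $\Pi\LL^*_Z\varphi=f$ are solvable whenever $\Pi f=f$, with
\[
\|\varphi\|_s\le C'\big(\|f\|_s+(1+\|Z\|_{s+r+1})\|f\|_{M+2}\big).
\]
Since $\LL_Z\one=0$, we have $\Pi\LL_Z^*=\LL_Z^*$. We thus get $\vartheta$ by solving $\LL_Z^*(\vartheta-\one)=(\dv Z_i)_i$. Finally, if $f\perp\vartheta$ and $\Pi\LL_Z\varphi=\Pi f$, then $\LL_Z\varphi-f$ is a multiple of $\one$ orthogonal to $\vartheta$. It vanishes, because $\vartheta$ is close to $\one$.
\end{proof}

\section{The KAM theorem}\label{main}

\begin{theorem}\label{kam}
Let $H^0_1,\dots,H^0_m$ be Hamiltonians whose average has a KAM torus $(P^0,u^0,h^0)$ with frequency $\omega\in\mathcal D(\gamma,\tau)$. Let $\mathcal U$ be a compact neighborhood of the graph of $P^0+Du^0$. For every $n\ge2$ and $\eta>0$ there are $\ell\in\mathbb N$ and $\varepsilon,\lambda_0>0$ such that, if
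\[
\max_i\|H_i-H_i^0\|_{C^\ell(\mathcal U)}\le\varepsilon\qquad\text{and}\qquad\lambda\ge\lambda_0,
\]
then \eqref{HJ} has an $n$--regular momentum $P$. The corresponding mean velocity $\sum\varrho_ib_i/\sum\varrho_i$ is the image of the constant field $\omega$ under a $C^n$ diffeomorphism $h$, and
\[
|P-P^0|+\|h-h^0\|_{C^n}+\max_i\|Du_i-Du^0\|_{C^{n-1}}\le\eta .
\]
If the $H_i^0$ do not depend on $x$, then $\lambda_0>0$ can be prescribed arbitrarily. In this case $\ell$ and $\varepsilon$ are uniform, for given $\gamma,\tau$, as $P^0$ varies in a compact set $\mathcal K$ with $\T^N\times\mathcal K$ in the interior of $\mathcal U$.
\end{theorem}

By Proposition \ref{rigid}, for this momentum the Aubry set is $\T^N$ and all the critical subsolutions are of class $C^n$.

\begin{proof}
\textbf{Step 1: the equations.} We look simultaneously for the solution, the invariant density and the diffeomorphism. The unknown is $U=(h,Y,w,v,P,\alpha)$, where $h-\mathrm{id}$ is periodic, $Y$ is a normalized flux, $w:\T^N\to\R$ and $v:\T^N\to\R^m$. We define $\mu$ by \eqref{mu}, and $u$, $\varrho$ by
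\begin{equation}\label{change}
P\cdot h+u_i\circ h=P\cdot y+w+\lambda^{-1}v_i,\qquad(\varrho_i\circ h)\det Dh=\mu_i .
\end{equation}
We set
\[
p_i=Dh^{-T}(P+Dw+\lambda^{-1}Dv_i),\quad B_i=Dh^{-1}\partial_pH_i(h,p_i),\quad\tilde B_i=Y_i/\mu_i,
\]
and $\Phi(U)=(F_i,E_i)_{i}$, where
\[
F_i=H_i(h,p_i)+(Av)_i-\alpha,\qquad E_i=B_i-\tilde B_i .
\]
Here $p_i=P+Du_i\circ h$, and $B_i$ is the pull--back of $b_i$. If $\Phi(U)=0$, then $u$ solves \eqref{HJ}, the second relation in \eqref{closed} becomes \eqref{inv}, and $\sum\mu_iB_i=\omega$. So it suffices to find a zero of $\Phi$ close to a suitable $U^0$ in $H^{n+N+3}$.

We define $U^0$ by taking $h^0$, $P^0$ and, with $p^0=P^0+Du^0\circ h^0$,
\begin{gather*}
Y_i^0=o_i(Dh^0)^{-1}\partial_pH_i^0(h^0,p^0),\qquad w^0=u^0\circ h^0+P^0\cdot(h^0-\mathrm{id}),\\
v^0=-A^\#\big(H^0_i(h^0,p^0)\big)_i,\qquad\alpha^0=\bar H^0(h^0,p^0).
\end{gather*}
This is a zero of $\Phi$ when $H=H^0$ and $\lambda^{-1}$ is replaced by $0$. Hence
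\begin{equation}\label{resid}
\|\Phi(U^0)\|\le C(\varepsilon+\lambda^{-1}).
\end{equation}
If the $H^0_i$ do not depend on $x$, then $Y^0$ and $v^0$ are constant, and the term $\lambda^{-1}$ is absent.

We will apply Lemma \ref{NM} in the variable $U-U^0$, on a ball $\|U-U^0\|_a\le\rho$. The integer $a\ge q$, fixed in Step 4, depends only on $N$ and $\tau$. The lemma, with $n+N+3$ in place of $n$, determines an integer $S$. We need Theorem \ref{linear} up to order $S+a$. Condition \eqref{small} holds on the ball if $\lambda$ is large. If $Y^0$ is constant, it holds for all $\lambda$ above a prescribed $\lambda_0$, provided $\rho$ is small. We also take $\rho$ so small that $h$ is a diffeomorphism and $(h,p_i)\in\mathcal U$ in these ranges of $\lambda$.

\smallskip\noindent\textbf{Step 2: construction of the correction.} Let $U$ and the data $(f_i,g_i)_i$ be smooth. The matrices $\mathsf H_i=Dh^{-1}\partial^2_pH_i(h,p_i)Dh^{-T}$ are uniformly positive definite. Given $\dot P\in\R^N$, Theorem \ref{linear} provides a constant $\dot\alpha$ and a function $\varphi$ with
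\begin{equation}\label{n1}
\tilde B_i\cdot\pi_i+\lambda(A\varphi)_i=f_i+\dot\alpha,\qquad\pi_i:=\dot P+D\varphi_i .
\end{equation}
Indeed, after multiplication by $\mu_i$ this is an equation for $\LL\varphi$, and $\dot\alpha$ is fixed by the compatibility condition. Next we set $\Gamma_i=\mathsf H_i\pi_i-g_i$ and solve $\LL^*\vartheta=(\dv(\mu_i\Gamma_i))_i$. Adding a multiple of $\one$ to $\vartheta$, we arrange that $\nu_i=\mu_i\vartheta_i$ satisfies $\sum\int\nu_i=0$. Then
\begin{equation}\label{n2}
\dv J_i=\lambda(\nu A)_i,\qquad J_i:=\nu_i\tilde B_i+\mu_i\Gamma_i ,
\end{equation}
and $J=\sum J_i$ is divergence free.

The vector $\int J$ is an affine function of $\dot P$. To study its linear part, let $f=g=0$. By \eqref{n2} and \eqref{n1},
\begin{align*}
\dot P\cdot\int J&=\sum_i\int J_i\cdot\pi_i+\lambda\sum_i\int\nu_i(A\varphi)_i\\
&=\dot\alpha\sum_i\int\nu_i+\sum_i\int\mu_i\mathsf H_i\pi_i\cdot\pi_i\ \ge\ c|\dot P|^2,
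\end{align*}
since each $\pi_i$ has mean $\dot P$. The linear part is thus uniformly invertible. For the given $f,g$, we choose $\dot P$ so that $\int J=0$. We can then solve
\[
\omega\cdot D\zeta=J-\Big(\sum\nu_i\Big)\omega,\qquad\int\zeta=0 .
\]
Taking the divergence and using \eqref{dioph}, we find $\dv\zeta=-\sum\nu_i$. The correction $\dot U$ consists of $\dot P$, $\dot\alpha$ and
\begin{gather*}
\dot h=Dh\,\zeta,\qquad\dot Y_i=J_i+[\zeta,Y_i]+(\dv\zeta)Y_i,\\
\dot w=o\varphi+\zeta\cdot(P+Dw),\qquad\dot v=\lambda(\varphi-\one o\varphi)+\zeta\cdot Dv .
\end{gather*}
It is admissible, because $\sum\dot Y_i=J-\omega\cdot D\zeta+(\dv\zeta)\omega=0$.

\smallskip\noindent\textbf{Step 3: the error.} We claim that
\begin{equation}\label{approx}
D\Phi(U)\dot U=\big(f_i+\zeta\cdot DF_i+E_i\cdot\pi_i,\ \ g_i+[\zeta,E_i]\big)_i .
\end{equation}
The terms containing $\zeta$ in $\dot h,\dot w,\dot v$ correspond to composing $h$, $P\cdot y+w$ and $v$ with the flow of $\zeta$. Under this operation $F_i$ transforms as a function and $B_i$ as a vector field. The remaining terms change $P+Dw+\lambda^{-1}Dv_i$ by $\pi_i$. Hence
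\[
\dot F_i=\zeta\cdot DF_i+B_i\cdot\pi_i+\lambda(A\varphi)_i-\dot\alpha,\qquad\dot B_i=[\zeta,B_i]+\mathsf H_i\pi_i .
\]
With \eqref{n1}, this gives the first component of \eqref{approx}. Furthermore
\[
\dv\dot Y_i=\dv J_i+\dv(\zeta\dv Y_i),\qquad\sum_i\big(\nu_i+\dv(\mu_i\zeta)\big)=0 .
\]
So \eqref{closed} and \eqref{n2} give $\dot\mu_i=\nu_i+\dv(\mu_i\zeta)$. The variation of $\tilde B_i$ is then
\[
(\dot Y_i-\dot\mu_i\tilde B_i)/\mu_i=\Gamma_i+[\zeta,\tilde B_i],
\]
which gives the second component.

\smallskip\noindent\textbf{Step 4: convergence.} By \eqref{n1}, $\lambda(\varphi-\one o\varphi)=A^\#(f_i-\tilde B_i\cdot\pi_i)_i$, so the factor $\lambda$ in $\dot v$ is harmless. Thus $\dot U$ is obtained from $(f,g)$ through a fixed number of derivatives, products and applications of Theorem \ref{linear}(i) and \eqref{dioph}, together with the inversion of a uniformly invertible matrix. Each operation is tame, uniformly in $\lambda$, with a loss depending only on $N,\tau$. So there is $a_0=a_0(N,\tau)\ge q$ such that, for $s\le S$ and $\|U-U^0\|_{a_0}\le\rho$,
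\[
\|\dot U\|_s+\|\zeta\|_s+\|\pi\|_s\le C\big(\|(f,g)\|_{s+a_0}+\|U-U^0\|_{s+a_0}\|(f,g)\|_{a_0}\big).
\]
Here $C$ depends on $H$ only through finitely many derivatives on $\mathcal U$ and the lower bound for $\partial_p^2H_i$. This determines $\ell$.

We take $a=a_0+N+2$ and $(f,g)=-\Phi(U)$. Since $\Phi$ is a smooth function of $U$ and $DU$, uniformly in $\lambda\ge\lambda_0$, it satisfies (N1) and the bound for $\Phi$ in (N2). The last estimate and \eqref{approx} give the rest of (N2), and (N3). In view of \eqref{resid}, Lemma \ref{NM} provides the desired zero. The constants depend on $\omega$ only through $\gamma,\tau$ and bounds on $U^0$, which gives the asserted uniformity.
\end{proof}

\section{Applications of the KAM theorem}\label{appl}

\subsection{Stability of regular momenta}

\begin{theorem}\label{stable}
The constants in Theorem \ref{kam} can be chosen, with $\lambda_0$ still arbitrary when the $H^0_i$ do not depend on $x$, in such a way that at least one of the following holds.
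\begin{itemize}
\item[(a)] There is a unit vector $\xi$ with $b_i\cdot D(\xi\cdot h^{-1})\equiv0$ for every $i$.
\item[(b)] For all $(P',H')$ sufficiently close to $(P,H)$ in $\R^N\times C^\ell(\mathcal U)^m$, the momentum $P'$ is $n$--regular for $H'$, with the same $\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem \ref{kam} with an order much larger than $n$, depending only on $n,N,\tau$. Then the zero $U$ of $\Phi$ has all the derivatives used below, and Theorem \ref{linear} applies to $Y$ up to the required order. If (a) fails, no $\xi\neq0$ annihilates all the $Y_i=\mu_iB_i$, so part (ii) of that theorem is available. We keep $U$ fixed and consider
\[
\Psi_i(\varphi,\alpha')=H_i'(h,p_i')+(Av)_i+\lambda(A\varphi)_i-\alpha-\alpha',
\]
where $p_i'=p_i+Dh^{-T}(P'-P+D\varphi_i)$. We have
\[
\mu_iD\Psi_i(\dot\varphi,\dot\alpha)=(\LL_Z\dot\varphi)_i-\mu_i\dot\alpha,\qquad Z_i=\mu_iDh^{-1}\partial_pH'_i(h,p_i')-Y_i .
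\]
Both $\Psi$ and $Z$ vanish when $(\varphi,\alpha')=0$ and $(P',H')=(P,H)$. Near this point, let $\vartheta$ be given by Theorem \ref{linear}(ii). As $\sum\int\mu_i\vartheta_i$ is close to $1$, we can choose $\dot\alpha$ so that $(\mu_i(\dot\alpha-\Psi_i))_i$ is orthogonal to $\vartheta$. Hence $\Psi+D\Psi(\dot\varphi,\dot\alpha)=0$ is solvable with tame estimates.

For $(P',H')$ close to $(P,H)$, Lemma \ref{NM} yields a zero of $\Psi$ which is as small as we like in $H^{n+N+q+3}$. The corresponding $\vartheta$ is close to $\one$ in $C^1$. We transport the solution and the positive densities $\mu_i\vartheta_i$ by $h$, as in \eqref{change}, and obtain (b).
\end{proof}

Alternative (a) says that all the characteristic fields are tangent to one foliation of codimension one. No arithmetic condition appears in (b).

\subsection{Abundance of regular momenta}

\begin{theorem}\label{measure}
Let the $H_i^0$ be independent of $x$, and let $\mathcal B\subset\R^N$ be a closed ball. Given $n\ge2$ and $\eta,\lambda_0>0$, there are $\ell$ and $\varepsilon>0$ with the following property. If $\max_i\|H_i-H_i^0\|_{C^\ell(\T^N\times\mathcal B)}\le\varepsilon$ and $\lambda\ge\lambda_0$, then the $n$--regular momenta cover a subset of $\mathcal B$ of measure at least $(1-\eta)|\mathcal B|$.
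\end{theorem}

\begin{proof}
Almost every vector belongs to some $\mathcal D(\gamma,N)$, and $D\bar H^0$ is a diffeomorphism. So we can fix $\gamma$ and a compact set $\mathcal K$ in the interior of $\mathcal B$ such that
\[
|\mathcal K|\ge(1-\eta/2)|\mathcal B|,\qquad\Omega:=D\bar H^0(\mathcal K)\subset\mathcal D(\gamma,N).
\]
For $\omega=D\bar H^0(P^0)\in\Omega$, let $P_\omega\in\mathcal B$ be the momentum given by Theorem \ref{kam}, applied with a large order. Below, $o(1)$ denotes quantities which vanish as $\varepsilon\to0$, uniformly in $\omega$ and $\lambda$.

For $p\in\R^N$ we solve, by Theorem \ref{linear},
\[
B_i\cdot(p+D\varphi_i)+\lambda(A\varphi)_i=\omega\cdot p .
\]
With the constants $DH_i^0(P^0)$ in place of the $B_i$, this equation has a constant solution. Applying Theorem \ref{linear} to the difference, we get $\|D\varphi\|_\infty=o(1)|p|$. Let $c\in\R^m$ satisfy
\[
\lambda(Ac)_i=\tfrac12\big(D^2\bar H^0-D^2H_i^0\big)(P^0)\,p\cdot p .
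\]
Adding $p\cdot y+\varphi_i+c_i$ to the right--hand side of the first formula in \eqref{change}, we obtain a $C^1$ function with momentum $P_\omega+p$. By Taylor's formula, on this function the left--hand side of \eqref{HJ} equals
\[
\beta(P_\omega)+\omega\cdot p+\tfrac12D^2\bar H^0(P^0)\,p\cdot p+o(1)|p|^2+O(|p|^3).
\]
Hence, for small $p$,
\[
\beta(P_\omega+p)\le\beta(P_\omega)+\omega\cdot p+\tfrac12T_\omega p\cdot p,\qquad T_\omega=D^2\bar H^0(P^0)+o(1)I .
\]
It follows that $\omega=D\beta(P_\omega)$, and that the convex conjugate of $\beta$ satisfies
\[
\beta^*(\omega+e)\ge\beta^*(\omega)+P_\omega\cdot e+\tfrac12T_\omega^{-1}e\cdot e\qquad\text{for small }e .
\]
By Alexandrov's theorem, $\beta^*$ is twice differentiable on a Borel set $\Omega'\subset\Omega$ of full measure. There $D\beta^*(\omega)=P_\omega$ and $D^2\beta^*(\omega)\ge T_\omega^{-1}$. For a convex function, the absolutely continuous part of the Monge--Amp\`ere measure has the determinant of the Hessian as its density, see \cite[Section 4]{Mc}. Therefore
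\[
|D\beta^*(\Omega')|\ge\int_\Omega\det T_\omega^{-1}\,d\omega=|\mathcal K|+o(1). \qedhere
\]
\end{proof}

For mechanical Hamiltonians, alternative (a) can be excluded explicitly.

\begin{corollary}\label{model}
Let $H_i=\frac12|p|^2+\varepsilon V_i(x)$, and fix $\lambda>0$, $n\ge2$ and a ball $\mathcal B$. Assume that no $\xi\ne0$ satisfies $\xi\cdot D(V_i-V_j)\equiv0$ for all $i,j$. Then there are open sets of $n$--regular momenta in $\mathcal B$ whose measure tends to $|\mathcal B|$ as $\varepsilon\to0$.
\end{corollary}

\begin{proof}
By Theorem \ref{stable}, it suffices to exclude (a), for small $\varepsilon$, at the momenta $P_\omega$ of the previous proof. Assume that (a) holds along a sequence $\varepsilon\to0$. We may suppose that $P\to\omega$ and that the unit vectors converge to some $\xi$. Moreover $Du_i\to0$ in $C^1$ and $h\to\mathrm{id}$ in $C^2$.

Set $\bar u=\sum o_iu_i$, $\theta_i=(u_i-\bar u)/\varepsilon$ and $c_i=P+\frac12(Du_i+D\bar u)$. By \eqref{HJ}, the function
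\[
c_i\cdot D\theta_i+\lambda(A\theta)_i+V_i
\]
does not depend on $i$. We multiply it by $o_i\theta_i$, sum and integrate. Since $\sum o_i\theta_i=0$, the result is zero, and $\sum o_i\theta_i(A\theta)_i\ge c|\theta|^2$. As $\dv c_i\to0$ uniformly, $\theta$ is bounded in $L^2$.

For a weak limit $\theta^0$, the distribution $\omega\cdot D\theta_i^0+\lambda(A\theta^0)_i+V_i$ does not depend on $i$. By (a), each $D\theta_i$ is orthogonal to a field converging to $\xi$ in $C^1$, so $\xi\cdot D\theta_i^0=0$. Differentiating along $\xi$ we get $\xi\cdot D(V_i-V_j)=0$, a contradiction.
\end{proof}

\subsection{Finite smoothness}

In Theorem \ref{stable} the neighborhood of $(P,H)$ depends on $n$. This cannot be avoided. Consider on the circle the system
\begin{equation}\label{ex}
\tfrac12(u_1')^2+V_1+u_1-u_2=\alpha,\qquad\tfrac12(1+u_2')^2+V_2+u_2-u_1=\alpha .
\end{equation}
For $V=0$ it has the solution $u=(\frac14,0)$, with $\alpha=\frac14$ and frequency $\frac12$. Alternative (a) fails, since $b_2=1$. So for every $n$ the critical subsolutions are of class $C^n$, if $V$ is small enough.

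\begin{proposition}\label{example}
There are potentials $V$, arbitrarily small in the $C^\infty$ topology, for which no critical subsolution of \eqref{ex} is of class $C^\infty$.
\end{proposition}

\begin{proof}
With $\alpha=\frac14$, every $u$ determines $V$ through \eqref{ex}. Let $g$ be smooth and periodic, with $g=-x^2/2$ on $[-1,1]$. For small $t>0$, the potentials determined by $u^t=(\frac14+tg,0)$ are smooth and small. The function $u^t+v$ determines the same potentials on a subinterval of $[-1,1]$ provided that there, with $f=v_1'$ and $y=v_1-v_2$,
\[
y=txf-\tfrac12f^2,\qquad v_2'=\sqrt{1+2y}-1 .
\]
Since $y'=f-v_2'$, these relations reduce to
\[
(tx-f)f'=(1-t)f+1-\sqrt{1+2txf-f^2}.
\]
In the region $0<f\le x^2$, $0<x\le x_0$, with $x_0$ small, this equation reads $xf'/f=b+O(x)$, where $b=(1-t)/t>2$. So a solution with $0<f(x_0)\le x_0^2$ stays in the region as $x$ decreases to $0$, and $f\sim cx^b$ with $c>0$.

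We set $v_1=\int_0^xf$ and $v_2=v_1-y$ on $[0,x_0]$. We multiply $v$ by a cutoff equal to $1$ on $[0,x_0/2]$ and to $0$ near $x_0$, and extend it by zero. Then $u^t+v$ is of class $C^1$, and its potentials differ from those of $u^t$ only in $[x_0/2,x_0]$. Near this interval $v$ is smooth, and tends to $0$ with all its derivatives as $f(x_0)\to0$. The new potentials are therefore smooth and small. By Proposition \ref{rigid}, $u^t+v$ is the only critical subsolution up to constants. It is not $C^\infty$ at $0$, because $v_1$ vanishes on the left and behaves like $x^{b+1}$ on the right.
\end{proof}

\appendix
\section{An iteration lemma}

We prove the version of the Nash--Moser scheme \cite{Mo,Ze} used above. It involves only finitely many norms. The unknown takes values in a finite dimensional space, and some of its components may be required to be constant.

\begin{lemma}\label{NM}
Let $a\ge2$ and $n$ be positive integers. Set $n'=\max\{n,a\}$, $b=5(n'+1)$ and $S=a(b+3a)$. Let $\Phi$ be defined on the trigonometric polynomials with $\|U\|_a\le\rho$. Assume that for each such $U$ there are a linear map $D\Phi(U):H^a\to L^2$ and an element $\dot U\in H^S$ such that
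\begin{itemize}
\item[(N1)] $\|D\Phi(U)W\|\le C\|W\|_a$, and $\|\Phi(U+W)-\Phi(U)-D\Phi(U)W\|\le C\|W\|_a^2$ whenever $\Phi(U+W)$ is defined;
\item[(N2)] $\|\Phi(U)\|_S+\|\dot U\|_S\le C(1+\|U\|_{S+a})$;
\item[(N3)] $\|\dot U\|\le C\|\Phi(U)\|_a$ and $\|\Phi(U)+D\Phi(U)\dot U\|\le C\|\Phi(U)\|_a^2$.
\end{itemize}
Let $0<\eta\le\rho$. If $\|\Phi(0)\|$ is small enough, in terms of $a,n,C,\eta$ only, then there is a sequence $U_j$ converging in $H^n$, with $\|U_j\|_n\le\eta$ and $\|\Phi(U_j)\|\to0$.
\end{lemma}

\begin{proof}
Let $T_0$ be large and $T_{j+1}=T_j^{3/2}$. Let $\Pi_j$ be the projection on the frequencies with $\jb k\le T_j$. We set $U_0=0$ and $U_{j+1}=U_j+\Pi_j\dot U_j$. Assuming $\|\Phi(0)\|\le T_0^{-b}$, we prove by induction that
\[
\|\Phi(U_j)\|\le T_j^{-b},\qquad1+\|U_j\|_{S+a}\le T_j^{3a}.
\]
By (N2) and interpolation, $\|\Phi(U_j)\|_a\le CT_j^{1-b}$. By (N3),
\[
\|U_{j+1}-U_j\|_{n'}\le CT_j^{n'+1-b}\le CT_j^{-1}.
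\]
The sum of these bounds is less than $\eta$ if $T_0$ is large, so $U_{j+1}$ lies in the domain of $\Phi$. Next, (N2) gives $1+\|U_{j+1}\|_{S+a}\le CT_j^{4a}\le T_{j+1}^{3a}$. Finally, by (N1) and (N3),
\begin{align*}
\|\Phi(U_{j+1})\|&\le C\big(\|\Phi(U_j)\|_a^2+\|\Pi_j\dot U_j\|_a^2+\|(I-\Pi_j)\dot U_j\|_a\big)\\
&\le C\big(T_j^{2(a+1-b)}+T_j^{4a-S}\big)\le CT_j^{-8b/5}\le T_{j+1}^{-b}.\qedhere
\end{align*}
\end{proof}

\end{document}
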